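\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\begin{document}
\title{Excluded Volume Stiffens a Droplet\\ Containing a Polymer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the shape free energy of a droplet that confines a long, self-repelling polymer. In the limit where ground-state theory is exact, we obtain the stiffness of every surface mode for an arbitrary convex local interaction. We prove that every mode is stiffer than it is for an ideal chain, whatever the strength of the repulsion. Screening had been expected to have the opposite effect. The stiffness of the lowest mode is fixed to within a factor $5/4$ by the confinement entropy of the chain, and for strong screening we find the whole spectrum in closed form. We also show that, up to a universal constant, the lowest stiffness bounds from below the free energy cost of deformations of any size and topology.
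\end{abstract}
\maketitle

A polymer trapped in a fluid droplet presses on the wall, and it does not press evenly when the wall is deformed. Goulian and Milner \cite{gm} computed the resulting surface free energy for an ideal chain whose radius of gyration $R_g$ exceeds the droplet radius $R$. They found that in microemulsions it competes with the bending energy. They also argued that self-avoidance would weaken the effect, because a repulsive chain screens disturbances beyond a length $\xi$. They left open how large the change is.

The difficulty can already be seen at a flat wall, where the polymer exerts a pressure $\Pi$. On dimensional grounds, a ripple of amplitude $u$ and wavevector $q$ costs
\begin{equation}
{\rm Energy/Area}\sim\Pi\,q\,\min(1,q\xi)\,|u|^2 .
\label{dim}
\end{equation}
Repulsion lowers $\xi$, but it raises $\Pi$. For the lowest modes of a droplet with $\xi$ comparable to $R$, both changes are of order one, and scaling cannot give even the sign of the net effect.

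In this paper we determine the sign and the size of the effect, for all modes and all interaction strengths, in the limit of a long chain. Earlier work has mostly treated thin depletion layers or weakly curved walls. The tension of a flat depletion layer was found in \cite{jld}, and scaling estimates of the corresponding surface term in a cavity are given in \cite{sr}. Corrugated walls and curvature expansions were studied in \cite{curv}, and vesicles containing polymers were treated numerically in \cite{oya}. On the mathematical side, second shape variations are a standard tool \cite{hp}, and they have been used to prove stability of the sphere for related energies with a weak nonlinearity \cite{weak}. We know of no earlier comparison with the ideal chain that holds at arbitrary coupling.

We measure lengths in units of $R$. The droplet then occupies a region $V$ with the same volume as the unit ball $B$. A Gaussian chain of $N$ segments of length $b$ is a Brownian path ${\bf r}(s)$ in $V$, with generator $\nabla^2$ and duration
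\begin{equation}
\tau=R_g^2/R^2,\qquad R_g^2=Nb^2/6 .
\end{equation}
Let $\rho_\epsilon$ be the monomer density, averaged over balls of radius $\epsilon$ (the range of the interaction) and normalized to have integral one. Each path receives the weight $\exp[-\tau\int\Phi(\rho_\epsilon)\,d^3r]$. We take $\Phi$ to be smooth and convex, with $\Phi''$ bounded. Without loss of generality $\Phi(0)=\Phi'(0)=0$. The main example is the Edwards interaction with excluded volume $v_0$:
\begin{equation}
\Phi(\rho)=\frac g2\rho^2,\qquad g=\frac{v_0N^2}{RR_g^2},\qquad
\frac{R^2}{\xi^2}=\frac{3g}{2\pi}.
\label{edw}
\end{equation}
Here $\xi$ is the Edwards screening length at the mean concentration.

For a long chain, the polymer free energy ${\cal F}_p$ is governed by the Lifshitz functional \cite{lgk},
\begin{equation}
E(V)=\min\Big\{\int_V\big[|\nabla\psi|^2+\Phi(\psi^2)\big]:\
\psi\in H^1_0(V),\ \int_V\psi^2=1\Big\}.
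\label{E}
\end{equation}
To make the range of validity precise, we show in Appendix A that for smooth, bounded, connected $V$ and $\epsilon\le1\le\tau$,
\begin{equation}
\Big|\frac{{\cal F}_p}{k_BT\,\tau}-E(V)\Big|\le
C_{V,\Phi}\Big(\epsilon+\frac1{\epsilon\tau}\Big).
\label{limit}
\end{equation}
From now on we take $\epsilon\to0$ and $\epsilon\tau\to\infty$ at fixed $V$ and $\Phi$, and write ${\cal F}_p=k_BT\tau E(V)$. The minimizer is unique up to sign. We take it positive, and it satisfies
\begin{equation}
-\nabla^2\psi=K\psi,\qquad K=\mu-\Phi'(\psi^2),
\label{EL}
\end{equation}
where $\mu$ is a Lagrange multiplier.

Except in Appendix A, $\psi(r)$ denotes the solution in the ball. We write
\begin{equation}
\phi=-\psi',\qquad p=\phi(1)^2,\qquad \Lambda=\int_B|\nabla\psi|^2 .
\end{equation}
Thus $p$ is the reduced pressure on the wall and $k_B\tau\Lambda$ is the conformational entropy lost by the chain. A label $0$ refers to the ideal chain, for which $\psi_0=\sqrt{\pi/2}\,j_0(\pi r)$, $p_0=\pi/2$ and $\Lambda=\pi^2$. As usual, $j_l$ is a spherical Bessel function.

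Consider the surface $r=1+u$, with $u=\sum u_{lm}Y_{lm}$ and with $u_{00}$ chosen to conserve the volume. In Appendix B we find, up to an additive constant,
\begin{equation}
{\cal F}_p=\frac{k_BT}2\sum_{l\ge2,m}\Gamma_l|u_{lm}|^2+O(u^3),
\label{quad}
\end{equation}
where
\begin{equation}
\Gamma_l=2\tau\min_{h(1)=1}\int_0^1\phi^2\,(r^2h'^2+Mh^2)\,dr
=2\tau\,p\,h_l'(1),\qquad M=(l-1)(l+2).
\label{spec}
\end{equation}
The minimum is over Lipschitz functions and $h_l$ is the minimizer. The interaction enters only through the undeformed profile, as it does in the Triezenberg--Zwanzig formula for a free interface \cite{tz}. For an ideal chain $h_l\propto j_l(\pi r)/j_1(\pi r)$, so that
\begin{equation}
\Gamma_l^0=\tau\pi\Big[l+2-\pi\frac{j_{l+1}(\pi)}{j_l(\pi)}\Big].
\label{ideal}
\end{equation}
This is the leading term of the result of \cite{gm}.

The two competing effects in Eq.~(\ref{dim}) appear as separate factors in Eq.~(\ref{spec}): screening lowers $h_l'(1)$, and repulsion raises $p$. Our main result, proved in Appendix C, is that the second effect always prevails. {\it For every convex interaction and every $l\ge2$,}
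\begin{equation}
\Gamma_l^0\le\Gamma_l\le\frac p{p_0}\,\Gamma_l^0 .
\label{main}
\end{equation}
{\it The first inequality is strict unless $\Phi$ vanishes at all densities present in the droplet.} In particular, it is strict for every $g>0$ in the Edwards model. For $l\ge3$ we obtain the stronger bound $\Gamma_l\ge(\Lambda/\pi^2)\Gamma_l^0$.

The same analysis gives the size of the effect. With $\Lambda_l=\int_B r^{2l-4}|\nabla\psi|^2$,
\begin{equation}
(l-1)(l+2)\le\frac{2\pi\,\Gamma_l}{\tau\Lambda_l}\le(l-1)(2l+1).
\label{size}
\end{equation}
The two sides differ by less than a factor of two. For the lowest mode,
\begin{equation}
4\le\frac{2\pi\,\Gamma_2}{\tau\Lambda}\le5 .
\label{two}
\end{equation}
The resistance to an ellipsoidal deformation is therefore nearly proportional to the confinement entropy, with a coefficient that hardly depends on the interaction. The ratio in Eq.~(\ref{two}) is $2(\pi^2-3)/3\approx4.58$ for an ideal chain.

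For the Edwards model with $\xi\ll R$, the spectrum can be found explicitly. Appendix D shows that $\Lambda\simeq R/\xi$ and
\begin{equation}
\Gamma_l\simeq\frac{R_g^2}{2\pi R\,\xi}\;M\;
\frac{\sqrt{1+M\xi^2/R^2}}{1+\frac43M\xi^2/R^2},
\label{strong}
\end{equation}
with a relative error that tends to zero uniformly in $l$ as $\xi/R\to0$. For $l\ll R/\xi$ this is the effect of a surface tension, equal to that of the flat layer \cite{jld}. For $l\gg R/\xi$ it grows linearly in $l$, as for an elastic solid. The ratio in Eq.~(\ref{two}) tends to $4$, so the lower constant is optimal. The enhancement $\Gamma_2/\Gamma_2^0$ grows without bound, in proportion to $R/\xi$.

An expansion such as Eq.~(\ref{quad}) does not exclude cheap deformations of other kinds, such as necks, fingers, or satellite droplets. To treat these we measure the distance from a sphere by the Fraenkel asymmetry ${\cal A}(V)=\min_z|V\triangle(B+z)|/|B|$, where $\triangle$ is the symmetric difference. In Appendix E we prove the following. {\it There is a constant $c>0$, independent of the interaction, such that for every open set $V$ with $|V|=|B|$,}
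\begin{equation}
E(V)-E(B)\ge c\,\Lambda\,{\cal A}(V)^2 .
\label{global}
\end{equation}
By Eq.~(\ref{two}), any deformation thus costs at least a universal multiple of $k_BT\,\Gamma_2{\cal A}^2$. A small $Y_{20}$ deformation has ${\cal A}$ of order $|u_{20}|$. Hence, for every $\Phi$, both the exponent $2$ and the factor $\Lambda$ are optimal, the latter up to a universal constant. In the Edwards model this factor is of order $\sqrt{1+g}$.

For $\Phi=0$, Eq.~(\ref{global}) is the sharp Faber--Krahn inequality of Brasco, De Philippis and Velichkov \cite{bdv}. Guerra, Machado and Ramos \cite{gmr} recently gave a direct proof of that case, and the geometric step of our argument is adapted from theirs. A related uniform estimate, for a diffuse interface with no wall, is given in \cite{mr}.

For the microemulsion parameters quoted in \cite{gm}, $\tau\approx16$ and the bending stiffness of the $l=2$ mode is about $48k_BT$. The ratio of polymer to bending energy then lies between $0.21\Lambda$ and $0.27\Lambda$. By Eq.~(\ref{main}), the ideal-chain value $2.4$ is a lower bound. Since $\tau$ is only moderately large, these numbers are leading-order estimates.

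Two regimes lie outside the limit (\ref{limit}). One is a melt, in which $\xi$ is as small as a monomer. The other is a chain that is swollen on the scale $\xi$. For the latter, the scaling estimate of \cite{sr} gives a wall tension of order $k_BT/\xi^2$. This suggests $\Gamma_2\sim R^2/\xi^2\sim(R_g/R)^{5/2}$, where $R_g$ is now the swollen radius and we have used the Flory exponent. That would again exceed the ideal value, but we have not proved it.

In summary, we have extended the fluctuation spectrum of a droplet containing a long ideal chain to chains with any convex local repulsion. The repulsion stiffens every mode, because the gain in pressure always outweighs the loss due to screening. The confinement entropy sets the stiffness of the lowest mode, and also the minimum cost of an arbitrary departure from the sphere.

\appendix

\section{The Ground-State Limit}

Here $\psi$ is a nonnegative minimizer of Eq.~(\ref{E}) in $V$, extended by zero, and constants may depend on $V$ and $\Phi$. Existence follows by the direct method. By elliptic regularity and the maximum principle, $\psi$ is a classical solution of Eq.~(\ref{EL}) and is positive in $V$. Define
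\[
G(t)=\Phi(t^2)-\mu t^2,\qquad I[v]=\int\big[|\nabla v|^2+G(v)\big].
\]
Convexity of $\Phi$ gives $G(v)-G(\psi)\ge-K(v^2-\psi^2)$. Hence, for every $v\in H^1_0(V)$, normalized or not,
\begin{equation}
I[v]-I[\psi]\ge\int\big[|\nabla v|^2-Kv^2\big]\ge\int\psi^2|\nabla(v/\psi)|^2 .
\label{gs}
\end{equation}
This uses only Eq.~(\ref{EL}) and positivity. Any positive normalized solution is therefore the unique minimizer.

Limits such as Eq.~(\ref{limit}) go back to Donsker and Varadhan \cite{dv}. We give a direct argument, which includes the error term. Write
\[
\int\Phi(\rho_\epsilon)=\int\big[\Phi(\psi^2)+\Phi'(\psi^2)(\rho_\epsilon-\psi^2)\big]+Q,
\qquad0\le Q\le C\|\rho_\epsilon-\psi^2\|_2^2 .
\]
The function $\Phi'(\psi^2)$ is Lipschitz, and $E=\mu+\int[\Phi(\psi^2)-\psi^2\Phi'(\psi^2)]$. The exponent in the weight of a confined path is therefore
\[
\tau\int\Phi(\rho_\epsilon)=\tau E-\int_0^\tau K({\bf r}(s))\,ds+\tau Q+O(\tau\epsilon).
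\]
Let $Z=e^{-{\cal F}_p/k_BT}$ be the total weight of confined paths, integrated over the starting point. Let ${\cal G}_s$ be the Dirichlet kernel of $e^{s(\nabla^2+K)}$, whose largest eigenvalue is $1$. Dropping $Q$ gives $Z\le|V|e^{-\tau E+C\tau\epsilon}$.

For a lower bound, insert the factor $\psi({\bf r}(0))\psi({\bf r}(\tau))/\max\psi^2\le1$. The weight $\psi({\bf r}(0))e^{\int K}\psi({\bf r}(\tau))$ defines a stationary probability measure with one-point density $\psi^2$. By Jensen's inequality,
\[
Z\ge(\max\psi)^{-2}\exp\big[-\tau E-C\tau\epsilon-\tau\langle Q\rangle\big].
\]
In this measure $\langle\rho_\epsilon\rangle=\psi^2+O(\epsilon)$. The variance of $\rho_\epsilon$, integrated over space, is
\[
\frac2{\tau^2}\int_0^\tau ds\,(\tau-s)\iint\psi(x)\psi(y)
\big[{\cal G}_s(x,y)-\psi(x)\psi(y)\big]\chi(x-y),
\]
where $\chi$ is the averaging kernel convolved with itself. It has integral one and is at most $C\epsilon^{-3}$. For $s\le1$, ${\cal G}_s$ is bounded by a multiple of the free heat kernel, so the double integral is at most $C\min(\epsilon^{-3},s^{-3/2})$. For $s>1$ it decays exponentially, by the spectral gap. Thus $\langle Q\rangle\le C(\epsilon^2+1/\epsilon\tau)$, which proves Eq.~(\ref{limit}).

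\section{Small Deformations}

We first collect some properties of the spherical profile. Symmetric decreasing rearrangement does not raise the functional in Eq.~(\ref{E}), so $\psi$ is radial and nonincreasing. Hence $K$ is nondecreasing, and $K(0)\ge0$ because $\psi$ is largest at the origin. If $K(0)=0$, uniqueness for the radial equation would make $\psi$ constant. Thus $K>0$ and
\begin{equation}
r^2\phi(r)=\int_0^rK\psi\,s^2ds>0 .
\label{flux}
\end{equation}

The Wronskian $r^2(\psi'\psi_0-\psi\psi_0')$ vanishes at $r=0$ and $r=1$. Its derivative, $r^2(\pi^2-K)\psi\psi_0$, can change sign only from positive to negative. It follows that $K(0)\le\pi^2$ and that the Wronskian is nonnegative. Therefore
\begin{equation}
\psi/\psi_0\quad\hbox{and}\quad\theta\equiv\phi/\phi_0\quad\hbox{are nondecreasing in }r .
\label{mono}
\end{equation}
The second statement holds because, by Eq.~(\ref{flux}), $\theta(r)$ is an average over $[0,r]$ of the nondecreasing function $K\psi/\pi^2\psi_0$, with weight $\psi_0s^2$. The normalization now gives
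\begin{equation}
\frac3{4\pi}\le\psi(0)^2\le\frac\pi2,\qquad\psi(r)\ge\psi(0)j_0(\pi r).
\label{apriori}
\end{equation}

Next we deform the boundary by $u\in C^{2,1/2}(S^2)$ and map the problem back to $B$. The linearization of Eq.~(\ref{EL}) and of the normalization is
\[
(\dot\psi,\dot\mu)\mapsto\Big(H\dot\psi-\dot\mu\psi,\ 2\int\psi\dot\psi\Big),
\qquad H=-\nabla^2-K+2\psi^2\Phi''(\psi^2).
\]
Since $\psi$ is the ground state of $-\nabla^2-K$, the quadratic form of $H$ is strictly positive on Dirichlet functions orthogonal to $\psi$. The map is therefore injective. It is Fredholm of index zero, and hence invertible. The implicit function theorem gives a solution $\psi_u$ that depends smoothly on $u$. It is positive for small $u$ because $\phi(1)>0$, and so it is the minimizer.

If the wall moves with outward normal velocity $v_n$, then $\dot\psi_u=-v_n\partial_n\psi_u$ on it. Differentiating Eq.~(\ref{E}) and using Eq.~(\ref{EL}) gives Hadamard's formula, $\dot E=-\oint|\nabla\psi_u|^2v_n$. For the surfaces $r=1+tu$ it reads
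\begin{equation}
\frac d{dt}\big(E+p|V|\big)=-\int d\Omega\,\big(|\nabla\psi_{tu}|^2-p\big)(1+tu)^2u ,
\label{had}
\end{equation}
with the gradient evaluated on the moving wall. The ball is thus a critical point of $E+p|V|$. Volume conservation makes $u_{00}$ of second order, so it affects this quantity only at third order. We may therefore take $u_{00}=0$.

Differentiating Eq.~(\ref{EL}) with respect to position shows that $H(\phi Y_{1m})=0$. Consequently $H(\phi h_lY_{lm})=0$ if and only if
\begin{equation}
(r^2\phi^2h_l')'=M\phi^2h_l .
\label{heq}
\end{equation}
Since $\phi\propto r$ near the origin, the regular solution behaves as $r^{l-1}$. For $l\ge2$, Eq.~(\ref{heq}) keeps it positive and increasing. We normalize it by $h_l(1)=1$. For $l=1$ it is constant.

The linearized problem with boundary value $\dot\psi=\phi(1)u$ is solved by $\dot\mu=0$ and $\dot\psi=\phi\sum h_lu_{lm}Y_{lm}$. On the wall, at $t=0$,
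\[
\frac d{dt}|\nabla\psi_{tu}|^2=-2\phi\,(\partial_r\dot\psi-\phi'u)
=-2p\sum h_l'(1)u_{lm}Y_{lm}.
\]
By Eq.~(\ref{had}), the second derivative of $E+p|V|$ is $2p\sum h_l'(1)|u_{lm}|^2$. This proves Eq.~(\ref{quad}), with a remainder that is cubic in the $C^{2,1/2}$ norm. Finally, Eq.~(\ref{heq}) is the Euler equation of the positive quadratic form in Eq.~(\ref{spec}). An integration by parts shows that its minimum is $p\,h_l'(1)$.

\section{Comparison with the Ideal Chain}

Fix $l\ge2$ and drop the index on $h$. Define
\[
y=rh'/h>0,\qquad w=r\phi^2y .
\]
Equations (\ref{heq}) and (\ref{spec}) become
\begin{equation}
w'=\phi^2(M-y^2),\qquad y(0)=l-1,\qquad\Gamma_l=2\tau w(1).
\label{ric}
\end{equation}

For the ideal chain, put $z=\pi r$ and $a_l=zj_{l+1}(z)/j_l(z)$. Then $y_0=l-1+a_1-a_l$. We use the classical formulas \cite{wat}
\begin{equation}
a_l=\sum_{n\ge1}\frac{2z^2}{x_{nl}^2-z^2},\qquad a_l\,(2l+3-a_{l+1})=z^2 ,
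\label{bes}
\end{equation}
where the zeros $x_{nl}$ of $j_l$ increase with $l$ and exceed $\pi$ for $l\ge1$. The first formula shows that $a_l$ and $a_l-a_{l'}$, for $1\le l<l'$, are nonnegative and increasing on $0\le z\le\pi$. At $z=\pi$ the second gives
\begin{equation}
a_1=3,\qquad a_2=5-\frac{\pi^2}3=1.710\ldots,\qquad a_3=7-\frac{\pi^2}{a_2}=1.228\ldots
\label{vals}
\end{equation}
In particular, $l-1\le y_0\le l+2-a_l(\pi)$.

The comparison rests on the function $\sigma=\sqrt{w/w_0}$, for which $\sigma(1)^2=\Gamma_l/\Gamma_l^0$. Let $x=\sigma/\theta=\sqrt{y/y_0}$. Equation (\ref{ric}) gives $2r\sigma'/\sigma=(y_0-y)(1+M/yy_0)$, which may be written as
\begin{equation}
r\sigma'=\beta\,(\theta-\sigma),\qquad
\beta=\frac{1+x}2\Big(xy_0+\frac M{xy_0}\Big)>0 .
\label{relax}
\end{equation}
Now $\sigma(0)=\theta(0)$, and by Eq.~(\ref{mono}) the difference $\sigma-\theta$ decreases wherever it is positive. Hence
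\begin{equation}
\sigma\le\theta,\qquad y\le y_0,\qquad h\ge h_0 ,
\label{order}
\end{equation}
where the last inequality follows by integrating $y/r$ inward from $r=1$. Since $\Gamma_l=2\tau p\,y(1)$, this proves the upper bound in Eq.~(\ref{main}).

\medskip\noindent{\it The modes $l\ge3$.} We use Chebyshev's inequality: two nondecreasing functions of $r$ have nonnegative covariance in any probability measure. Because $y_0\ge2$, the function $h_0/r^2$ is nondecreasing, and so is $\theta^2$. Integrating Eq.~(\ref{heq}) and using the measure proportional to $\phi_0^2r^2dr$, we find
\[
w(1)=M\int_0^1\phi^2h\,dr\ge M\int_0^1\theta^2\,\frac{h_0}{r^2}\,\phi_0^2r^2dr
\ge\frac\Lambda{\pi^2}\,w_0(1).
\]
By Rayleigh's principle, $\Lambda>\pi^2$ unless $\psi=\psi_0$.

\medskip\noindent{\it The mode $l=2$.} The bound just proved is false for this mode at strong screening, since the ratio in Eq.~(\ref{two}) falls below its ideal value. We use instead the rate $\beta$ in Eq.~(\ref{relax}). Introduce two distribution functions on $[0,1]$, normalized by $P_i(1)=1$:
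\[
P_1\propto\int_0^r\phi_0s^3ds\propto z^3j_2,\qquad
P_2\propto\int_0^r\phi_0^2s^2ds\propto z^3(j_1^2-j_0j_2).
\]
Put $\beta_i=rP_i'/P_i$ and $\eta=y_0-1=a_1-a_2\ge0$. Since $zj_0/j_1=3-a_1$ and $zj_1/j_2=5-a_2$,
\begin{equation}
\beta_1=5-a_2,\qquad\beta_2=\frac{2(5-a_2)}{2+\eta}\ge2 .
\label{betas}
\end{equation}
We claim that
\begin{equation}
\beta\ge\tfrac12(\beta_1+\beta_2).
\label{claim}
\end{equation}
Here $M=4$, and $X+4/X\ge5X^{-3/5}$ by the arithmetic--geometric mean inequality. Also $(1+x)/2\ge x^{1/2}\ge x^{3/5}$, since $x\le1$. Thus $\beta\ge5y_0^{-3/5}\ge5/(1+3\eta/5)$, and
\[
\frac{\beta_1+\beta_2}{2\beta}\le\Big(1-\frac{a_2}5\Big)
\frac{(1+3\eta/5)(1+\eta/4)}{1+\eta/2}
\le\Big(1-\frac{a_2}5\Big)\Big(1+\frac{7\eta}{20}\Big).
\]
Equations (\ref{bes}) and (\ref{vals}) give $(5-a_2)\eta=a_2(2+a_2-a_3)\le5a_2/2$. The right-hand side above is therefore at most $1-a_2/5+7a_2/40\le1$. This proves Eq.~(\ref{claim}).

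Let $P=\sqrt{P_1P_2}$. Equations (\ref{relax}), (\ref{order}) and (\ref{claim}) imply $(P\sigma)'\ge\theta P'$. Since $\theta'\ge0$ and $P\le(P_1+P_2)/2$,
\[
\sigma(1)\ge\theta(1)-\int_0^1P\theta'\,dr
\ge\frac12\Big[\int\theta\,dP_1+\int\theta\,dP_2\Big].
\]
Integration by parts identifies the two averages:
\[
\int\theta\,dP_1=\frac{\int_B\psi}{\int_B\psi_0},\qquad
\int\theta\,dP_2=\frac1{\pi^2}\int_B\nabla\psi\cdot\nabla\psi_0=\int_B\psi\psi_0 .
\]
Now $\psi$ is strictly decreasing and $\psi/\psi_0$ is nondecreasing. Chebyshev's inequality with weight $\psi_0$ gives
\[
\int_B\psi\ \int_B\psi\psi_0\ge\int_B\psi_0\ \int_B\psi^2=\int_B\psi_0 ,
\]
with equality only for $\psi=\psi_0$. The product of the two averages is thus at least one, and so is their mean. Hence $\sigma(1)\ge1$, strictly unless $\psi=\psi_0$.

If $\psi=\psi_0$, then $K$ is constant, so $\Phi$ vanishes on the range of $\psi^2$. This completes the proof of Eq.~(\ref{main}).

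\medskip\noindent{\it The bounds (\ref{size}).} Define $X(r)=r^{2l-2}w-M\int_0^r\phi^2s^{2l-2}ds$. Then $X(0)=0$, and by Eq.~(\ref{ric}),
\[
X'=\phi^2r^{2l-2}\,y\,(2l-2-y).
\]
The upper bound follows from $y(2l-2-y)\le(l-1)^2$. The lower bound is the statement $X(1)\ge0$. For $l\ge3$ we have $y\le l+2-a_l(\pi)\le2l-2$, where for $l=3$ we use $a_3(\pi)>1$. Hence $X'\ge0$.

For $l=2$, Eqs.~(\ref{mono}) and (\ref{betas}) give $\int_0^r\phi^2s^2ds\le r^3\phi^2/\beta_2\le r^3\phi^2/2$, so that $X\ge r^3\phi^2(y-2)$. Wherever $X<0$ we would then have $y<2$ and $X'>0$. Thus $X$ cannot become negative.

\section{Strong Screening}

Consider the Edwards model as $g\to\infty$. Put $\bar\rho=3/4\pi$ and $\alpha=\sqrt{g\bar\rho/2}=R/2\xi$. A trial function proportional to $\min[1,\sqrt g\,(1-r)]$ gives $E\le g\bar\rho/2+O(\sqrt g)$. Since $\int\psi^4\ge\bar\rho$, it follows that
\[
\Lambda=O(\sqrt g),\qquad\int\psi^4\to\bar\rho,\qquad\mu=\Lambda+g\int\psi^4\simeq g\bar\rho .
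\]
Hadamard's formula applied to a dilation gives $4\pi p=2\Lambda+\frac32g\int\psi^4$. Thus $p\simeq\bar\rho\alpha^2$.

In the variable $x=\alpha(1-r)$, the function $\Psi=\psi/\sqrt{\bar\rho}$ solves an initial value problem that converges to $\Psi''=2\Psi(\Psi^2-1)$, $\Psi(0)=0$, $\Psi'(0)=1$. The limiting solution is $\tanh x$, so $\Psi'^2\to\sech^4x$ uniformly on bounded intervals.

To control large $x$, multiply the radial equation by $\psi'$ and integrate. For any $\Phi$ this gives
\begin{equation}
G(\psi(r))-G(\psi(0))=\phi(r)^2+4\int_0^r\phi^2\,\frac{ds}s .
\label{first}
\end{equation}
In the present case $\phi^2\le G(\psi)-\min G=\frac g2(\mu/g-\psi^2)^2$, and $\psi^2<\mu/g$. Using $\psi$ as the integration variable, we find
\begin{equation}
\int_0^\alpha\Psi'^2dx\le\frac23+o(1)=\int_0^\infty\sech^4x\,dx+o(1).
\label{tail}
\end{equation}
Together with the local convergence, this gives $\Lambda\simeq4\pi\bar\rho\alpha\cdot\frac23=R/\xi$.

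With $q^2=M/\alpha^2$, Eq.~(\ref{spec}) becomes $\Gamma_l=2\tau\bar\rho\alpha^3J$, where
\[
J=\min_{h(0)=1}\int_0^\alpha\Psi'^2\big[(1-x/\alpha)^2h'^2+q^2h^2\big]dx .
\]
Let $J_L$ be the minimum of $\int_0^L\sech^4x\,(h'^2+q^2h^2)\,dx$ subject to $h(0)=1$. For finite $L\ge1$ its minimizer is positive and decreasing, so $q^2h(L)^2\le CJ_L$. Extending this minimizer by a constant gives upper bounds on $J$ and $J_\infty$. Discarding the region $x>L$ gives lower bounds. Using Eq.~(\ref{tail}), we obtain
\[
1-o(1)\le J/J_L\le1+Ce^{-4L}+o(1),\qquad1\le J_\infty/J_L\le1+Ce^{-4L}.
\]
These bounds are uniform in $q$. Letting $g\to\infty$ and then $L\to\infty$ shows that $J/J_\infty\to1$ uniformly in $l$.

The substitution $h=v\cosh^2x$ turns the Euler equation for $J_\infty$ into the P\"oschl--Teller equation $v''=(k^2-6\sech^2x)v$, with $k=\sqrt{q^2+4}$. The decaying solution is
\[
v\propto e^{-kx}\,(3\tanh^2x+3k\tanh x+k^2-1).
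\]
Hence $J_\infty=-v'(0)/v(0)=q^2\sqrt{q^2+4}/(q^2+3)$, which is Eq.~(\ref{strong}).

\section{Large Deformations}

In this appendix $C$ denotes numerical constants, independent of $\Phi$ and $V$. The quantities $\psi$, $\mu$, $G$ and $I$ are those of the ball. By density, it suffices to take a smooth normalized $v\ge0$ with compact support in $V$, and to prove
\[
\Lambda{\cal A}^2\le C\delta,\qquad\delta\equiv I[v]-I[\psi].
\]
Let $v_*$ be the symmetric decreasing rearrangement of $v$. It is Lipschitz, and $I[\psi]\le I[v_*]\le I[v]$. Since ${\cal A}\le2$, we may assume $\delta\le\Lambda$.

For $0<t<t_m=\max v$, define $r(t)$ by $|\{v>t\}|=4\pi r^3/3$, and let $D(t)=\oint_{v=t}|\nabla v|$. By Sard's theorem, the regular values $t$ form an open set of full measure. On this set $r(t)$ is smooth with $r'<0$, and we define $e(r)$ by
\begin{equation}
1-e=\frac{4\pi r^2}{D\,|r'|}.
\label{edef}
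\end{equation}
At all other radii in $(0,1)$ we put $e=1$. We will bound ${\cal A}$ in terms of $e$, and $e$ in terms of $\delta$.

\medskip\noindent{\it Asymmetry of the level sets.} As in \cite{gmr}, we follow the asymmetry from one level set to the next. Complete the sets $\{v>t\}$ to a nested family $V_r$, $0<r\le1$, with $|V_r|=4\pi r^3/3$ and $V_1=V$. The function $d(r)=\min_z|V_r\setminus B_r(z)|$ has Lipschitz constant at most $4\pi$, and $d(1)=|B|{\cal A}/2$. We claim that for almost every $r\in[1/2,1]$,
\begin{equation}
d\le C\sqrt e,\qquad d'\le C\sqrt e .
\label{dd}
\end{equation}

At a regular level, $\partial V_r$ has area ${\cal P}\ge4\pi r^2$. As $r$ increases, it moves with normal velocity $n=1/(|r'||\nabla v|)$. Since $\oint n=4\pi r^2$ and $\oint1/n=4\pi r^2/(1-e)$,
\begin{equation}
\oint\frac{(n-1)^2}n+2({\cal P}-4\pi r^2)=\frac{4\pi r^2e}{1-e}.
\label{defic}
\end{equation}
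In particular, $0\le e\le1$. The claim is trivial where $e\ge1/2$, so suppose $e<1/2$.

The quantitative isoperimetric inequality \cite{fmp} states that the squared Fraenkel asymmetry of a set of volume $4\pi r^3/3$ and perimeter ${\cal P}$ is at most $C({\cal P}/4\pi r^2-1)$. With Eq.~(\ref{defic}), it gives $d\le C\sqrt e$. The Cauchy--Schwarz inequality gives $\oint|n-1|\le C\sqrt e$.

Let $z$ be an optimal center, and let $r_1$ be the radius of a ball with the volume of $V_r\cap B_r(z)$. By the Brunn--Minkowski inequality, the $s$-neighborhood of this intersection has volume at least $|B_{r_1+s}|$. It lies in $B_{r+s}(z)$. It also lies in $V_{r+s}$, apart from a volume of at most $s\oint|n-1|+o(s)$. Hence
\[
d(r+s)\le|B_{r+s}|-|B_{r_1+s}|+Cs\sqrt e+o(s).
\]
Since $d(r)=|B_r|-|B_{r_1}|$ and $4\pi(r^2-r_1^2)\le3d/r$, Eq.~(\ref{dd}) follows.

For $1/2\le s\le r\le1$ we now have $d(1)\le d(r)+C\int_s^1\sqrt e$. Averaging over $r\in[s,1]$ and squaring gives $(1-s){\cal A}^2\le C\int_s^1e$. By superposition, every integrable nondecreasing weight $W\ge0$ satisfies
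\begin{equation}
{\cal A}^2\int_{1/2}^1W\,dr\le C\int_{1/2}^1eW\,dr .
\label{geom}
\end{equation}

\medskip\noindent{\it Two trial functions.} We adapt the level-set construction of P\'olya and Szeg\H{o} \cite{ps}. By convexity of $\Phi$, there is a $t_1\in(0,t_m]$ such that $G'\le0$ on $(0,t_1)$ and $G'\ge0$ on $(t_1,t_m)$. Given a function $\lambda(r)$ with values in $[1,2]$, define for $t<t_1$
\[
\frac1{\tilde r(t)}=1+4\pi\int_0^t\frac{\lambda(r(t'))}{D(t')}\,dt'
=1+\int_{r(t)}^1\lambda\,(1-e)\,\frac{ds}{s^2}.
\]
Let $\tilde v$ be the radial function on $B$ that equals $t$ at radius $\tilde r(t)$, and equals $t_1$ in any remaining central ball. Its profile is absolutely continuous because $\tilde r$ is locally absolutely continuous with $\tilde r'<0$ almost everywhere. The coarea formula gives
\[
I[\tilde v]=\int_0^{t_1}\Big[\frac D\lambda-\frac{4\pi}3|G'|\,\tilde r^3\Big]dt,\qquad
I[v]\ge\int_0^{t_m}D\,dt-\frac{4\pi}3\int_0^{t_1}|G'|\,r^3dt .
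\]
Although $\tilde v$ is not normalized, Eq.~(\ref{gs}) ensures that $I[\tilde v]\ge I[\psi]$. We subtract, use the convexity inequality $\tilde r^3-r^3\ge3r^4(1/r-1/\tilde r)$, and exchange the order of integration:
\begin{equation}
\delta\ge\int_{t_1}^{t_m}D\,dt+\int_0^{t_1}\Big(1-\frac1\lambda\Big)D\,dt
+\int_0^1\big[1-\lambda(1-e)\big]W\,\frac{ds}{s^2},
\label{master}
\end{equation}
where
\[
W(s)=4\pi\int_{t<t_1,\ r(t)<s}|G'(t)|\,r(t)^4\,dt .
\]
This weight is nondecreasing, and $W/s^2$ is integrable.

The choice $\lambda=1$ gives $\int_{1/2}^1eW\le\delta$. For the second choice take $\lambda=2$ on $r>1/2$ and $\lambda=1$ elsewhere. Define
\[
\Lambda_*=\int_{B\setminus B_{1/2}}|\nabla v_*|^2=\int_{r(t)>1/2}(1-e)D\,dt .
\]
Equation (\ref{master}) then gives $\delta\ge\Lambda_*/2-4\int_{1/2}^1W$. Combining these two bounds with Eq.~(\ref{geom}) and ${\cal A}\le2$, we obtain
\begin{equation}
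\Lambda_*{\cal A}^2\le C\delta .
\label{almost}
\end{equation}

\medskip\noindent{\it Comparison of $\Lambda_*$ with $\Lambda$.} By Eq.~(\ref{apriori}), $\psi$ lies between two positive numerical constants on $B_{3/4}$. Equation (\ref{gs}) therefore gives $\int_{B_{3/4}}|\nabla(v_*/\psi)|^2\le C\delta$. Poincar\'e's inequality on $B_{3/4}$ then bounds $\int_{B_{1/2}}v_*^2$ by $C\delta+C\int_{B\setminus B_{1/2}}v_*^2$. The last integral is at most $C\Lambda_*$, because $v_*(1)=0$. Since $v_*$ is normalized,
\begin{equation}
1\le C(\Lambda_*+\delta).
\label{one}
\end{equation}

Define $U(t)=G(t)-G(\psi(0))$ for $t\le\psi(0)$, and $U=0$ for larger $t$. Since $K>0$, $U$ is nonnegative and nonincreasing. Equation (\ref{first}) gives $\phi^2\le U(\psi)$ and
\[
\int_BU(\psi)=\Lambda+\frac{16\pi}3\int_0^1\theta^2\,(s^{-3}-1)\,\phi_0^2s^2ds\le C\Lambda .
\]
The last step is Chebyshev's inequality: $\theta^2$ is nondecreasing, while $s^{-3}-1$ is decreasing and integrable against $\phi_0^2s^2$.

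Convexity and $K(0)\le\pi^2$ give $U(t)\le G(t)-G(\psi(0))+\pi^2t^2$ for all $t\ge0$. Since $I[v_*]\le I[\psi]+\delta$ and $\delta,\pi^2\le\Lambda$,
\[
\int_BU(v_*)\le\delta+\Lambda+\int_BU(\psi)+\pi^2\le C\Lambda .
\]
Let $t_2=v_*(1/2)$. On the outer shell $U(v_*)\ge U(t_2)$, so $U(t_2)\le C\Lambda$. Splitting the integral over levels at $t_2$ and using the Cauchy--Schwarz inequality, we find
\begin{align*}
\frac\Lambda{4\pi}\le\int_0^1\phi^2dr\le\int_0^{\psi(0)}\sqrt{U}\,dt
&\le\psi(0)\sqrt{U(t_2)}+\int_{1/2}^1\sqrt{U(v_*)}\,|v_*'|\,dr\\
&\le C\sqrt\Lambda\,\big(1+\sqrt{\Lambda_*}\big).
\end{align*}
With Eq.~(\ref{one}), this yields $\Lambda\le C(\Lambda_*+\delta)$. Equation (\ref{almost}) now gives $\Lambda{\cal A}^2\le C\delta$, which proves Eq.~(\ref{global}).

\begin{thebibliography}{99}
\bibitem{gm} M. Goulian and S. T. Milner, {\it Shape fluctuations of a droplet containing a polymer}, arXiv:cond-mat/9509131.
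\bibitem{jld} J.-F. Joanny, L. Leibler and P.-G. de Gennes, J. Polym. Sci. Polym. Phys. Ed. {\bf17}, 1073 (1979).
\bibitem{sr} T. Sakaue and E. Rapha\"el, Macromolecules {\bf39}, 2621 (2006), arXiv:cond-mat/0506803; T. Sakaue, arXiv:cond-mat/0703321.
\bibitem{curv} D. Hone, H. Ji and P. A. Pincus, Macromolecules {\bf20}, 2543 (1987); K. Yaman, P. Pincus, F. Solis and T. A. Witten, arXiv:mtrl-th/9608003; A. Hanke, E. Eisenriegler and S. Dietrich, Phys. Rev. E {\bf59}, 6853 (1999); R. Maassen, E. Eisenriegler and A. Bringer, J. Chem. Phys. {\bf115}, 5292 (2001).
\bibitem{oya} Y. Oya, K. Sato and T. Kawakatsu, arXiv:1011.3868.
\bibitem{hp} A. Henrot and M. Pierre, {\it Shape Variation and Optimization} (European Mathematical Society, Z\"urich, 2018); C. Bandle and A. Wagner, arXiv:1403.2220.
\bibitem{weak} A. Henrot, I. Mazari and Y. Privat, arXiv:2005.08496; D. Mazzoleni, R. Moraschi and B. Ruffini, arXiv:2610.29958.
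\bibitem{lgk} I. M. Lifshitz, A. Yu. Grosberg and A. R. Khokhlov, Rev. Mod. Phys. {\bf50}, 683 (1978).
\bibitem{tz} D. G. Triezenberg and R. Zwanzig, Phys. Rev. Lett. {\bf28}, 1183 (1972).
\bibitem{bdv} L. Brasco, G. De Philippis and B. Velichkov, Duke Math. J. {\bf164}, 1777 (2015).
\bibitem{gmr} A. Guerra, J. M. Machado and J. P. G. Ramos, {\it On the effective sharp stability of the Faber--Krahn inequality}, arXiv:2609.07772.
\bibitem{mr} F. Maggi and D. Restrepo, {\it Uniform stability in the Euclidean isoperimetric problem for the Allen--Cahn energy}, Anal. PDE {\bf17}, 1761 (2024).
\bibitem{dv} M. D. Donsker and S. R. S. Varadhan, Commun. Pure Appl. Math. {\bf28}, 1 (1975).
\bibitem{wat} G. N. Watson, {\it A Treatise on the Theory of Bessel Functions}, 2nd ed. (Cambridge University Press, 1944), Chaps. 3, 5 and 15.
\bibitem{fmp} N. Fusco, F. Maggi and A. Pratelli, Ann. of Math. {\bf168}, 941 (2008).
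\bibitem{ps} G. P\'olya and G. Szeg\H{o}, {\it Isoperimetric Inequalities in Mathematical Physics} (Princeton University Press, 1951).
\end{thebibliography}
\end{document}
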